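\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\NGV}{\mathcal{N}_{G,V}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[Lemma]{Remark}

\title[Zero-separating invariants and lines]
{Zero-separating invariants\\ and lines meeting an orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a linear algebraic group $G$ over an algebraically closed field $\kk$, let
$\sigma(G)$ be the least degree bound for invariants which, in every
$G$-module, separate the points outside the nullcone from zero. Let $\delta(G)$
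be the corresponding bound for fixed points. Elmer and Kohls proved that in
positive characteristic $\sigma(G)$ is finite exactly for finite $G$, and
$\delta(G)$ is infinite for closed subgroups of $\GL_2(\kk)$ with an infinite
unipotent subgroup, while in characteristic zero finiteness of $\sigma(G)$
forces $G^0$ to be unipotent. We derive all three theorems from one short
construction, which reduces them to counting the roots of a polynomial in one
variable. Together with Haboush's theorem, the same count proves the conjecture
of Elmer and Kohls on $\delta(G)$.
\end{abstract}

\maketitle

\section{Introduction}

The nullcone of a representation consists of the points that invariants cannot
tell apart from zero, and the degrees needed to define it are a basic measure
of the complexity of an invariant ring. One may ask for which groups these
degrees are bounded independently of the representation. Elmer and Kohls
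studied such bounds for finite groups in \cite{EKfinite} and for infinite
groups in \cite{EK}. The purpose of this note is to give a simpler proof of the
main results of \cite{EK}. We begin with the notation.

Throughout, $\kk$ is an algebraically closed field and $G$ is a linear
algebraic group over $\kk$, with identity component $G^0$. A \emph{$G$-module}
is a finite dimensional rational representation $V$. The group acts on the
graded ring $\kk[V]=\bigoplus_d\kk[V]_d$ of polynomial functions by
$g\cdot f=f\circ g^{-1}$. We write $\kk[V]^G_+$ for the set of invariants
vanishing at $0$, and $\NGV$ for its zero set, the \emph{nullcone}. Then
$\sigma(G,V)$ is the least $d\ge0$ such that at each $v\in V\setminus\NGV$ some
$f\in\kk[V]^G_+$ of degree at most $d$ is nonzero. Asking this only of the
fixed points $v\in V^G\setminus\NGV$ defines $\delta(G,V)$. Finally,
\[
\sigma(G):=\sup_V\sigma(G,V)\qquad\text{and}\qquad
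\delta(G):=\sup_V\delta(G,V),
\]
where $V$ runs over all $G$-modules. The results in question are the following.

\begin{Theorem}[{\cite[Theorem 1.4]{EK}}]\label{ThmGL2}
In characteristic $p>0$, every closed subgroup $G$ of $\GL_2(\kk)$ which has an
infinite unipotent subgroup satisfies $\delta(G)=\infty$.
\end{Theorem}

\begin{Theorem}[{\cite[Theorem 1.5]{EK}}]\label{ThmP}
In characteristic $p>0$, we have $\sigma(G)<\infty$ if and only if $G$ is a
finite group.
\end{Theorem}

\begin{Theorem}[{\cite[Theorem 1.6]{EK}}]\label{ThmZero}
In characteristic zero, $\sigma(G)<\infty$ implies that $G^0$ is unipotent
(possibly trivial).
\end{Theorem}

In \cite{EK}, Theorem \ref{ThmGL2} rests on an analysis of orbit sums of
monomials in free and projective modules of finite groups, which extends
arguments from \cite{KK,EKfinite}. A binomial congruence, a Vandermonde
determinant and the freeness of tensor products with a free module then show
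that this analysis applies. For Theorems \ref{ThmP} and \ref{ThmZero}, groups
containing a torus are treated by a weight computation in a second family of
modules. In characteristic $p$, the other infinite groups are reduced to $G^0$
by a comparison theorem from \cite{EKfinite}, and then to a quotient
$\Ga=(\kk,+)$. There one applies Theorem \ref{ThmGL2}, or computes the
invariant rings of a third family of modules.

We replace all of these steps by Lemma \ref{Line} and Proposition \ref{Key}.
The lemma says that if a line meets an orbit in $m$ points, then invariants of
degree less than $m$ do not separate the direction of the line from zero. The
proposition writes down such a line in a space of endomorphisms. Its direction
has eigenvalue $1$, which keeps it out of the nullcone whatever the group is.
For this reason no passage to $G^0$ or to a quotient is needed. From
\cite[Section 3]{EK} we take the idea of letting a finite subgroup act on the
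endomorphisms of a symmetric power. For subgroups of $\GL_2(\kk)$, our module
and fixed point are essentially the ones used there. No result of \cite{EK} or
\cite{EKfinite} enters the proofs of the three theorems, which quote only
textbook facts on algebraic groups.

It is conjectured in \cite[Conjecture 1.2]{EK} that in positive characteristic
$\delta(G)=\infty$ for every infinite reductive $G$ such that $G^0$ is not a
torus. The $\delta$-number was studied further in \cite{KS,EKfixed}, but we
know of no proof of this conjecture in the literature. Lemma~\ref{Line} gives
one, and reductivity turns out to be unnecessary.

\begin{Theorem}\label{ThmConj}
In characteristic $p>0$, we have $\delta(G)<\infty$ if and only if $G^0$ is a
torus (possibly trivial).
\end{Theorem}

This supplement is proved in Section \ref{SecConj}. Unlike the rest of the
note, it depends on Haboush's theorem.

\section{General lower bounds for the $\delta$- and $\sigma$-numbers}

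In this section the characteristic of $\kk$ is arbitrary.

\begin{Lemma}\label{Line}
Let $V$ be a $G$-module, $w\in V$ and $v\in V\setminus\NGV$. Suppose that some
$G$-orbit contains $w+tv$ for $m$ different values $t\in\kk$. Then
$\sigma(G,V)\ge m$. If $v\in V^G$, then also $\delta(G,V)\ge m$.
\end{Lemma}

\begin{proof}
Let $f$ be a homogeneous invariant of degree $d$, where $0<d<m$. The polynomial
$f(w+tv)\in\kk[t]$ has degree less than $m$ and takes one value $m$ times, so
it is constant. Its coefficient of $t^d$ is $f(v)$, hence $f(v)=0$. Thus all
elements of $\kk[V]^G_+$ of degree less than $m$ vanish at $v$.
\end{proof}

Let us call a finite subgroup $H\subseteq G$ \emph{additive} if there is an
injective homomorphism $\chi\colon H\to(\kk,+)$, and \emph{multiplicative} if
there is an injective homomorphism $\chi\colon H\to\kk^*$.

\begin{Prop}\label{Key}
Let $H\subseteq G$ be an additive or multiplicative subgroup of order $m$. Let
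$W$ be a $G$-module with a vector $x$ whose translates $hx$, $h\in H$, span $m$
different lines. Put $M:=\kk[W]_{m-1}$, and let $G$ act on $V:=\End_\kk(M)$ by
conjugation. Then:
\begin{enumerate}
\item[(a)] $\sigma(G,V)\ge m$;
\item[(b)] if $H$ is additive and $\dim W=2$, then $\delta(G,V)\ge m$.
\end{enumerate}
\end{Prop}

\begin{proof}
For each $h\in H\setminus\{1\}$ choose a linear form on $W$ with value $1$ at
$x$ and $0$ at $hx$, and let $u\in M$ be their product. Define $e\in V$ by
$e(a):=a(x)u$. Its conjugates are given by $(g\cdot e)(a)=a(gx)\,(g\cdot u)$.
So $e$ fixes $u$, while $g\cdot e$ kills $u$ for $g\in H\setminus\{1\}$. Set
\[
E:=\sum_{g\in H}g\cdot e\qquad\text{and}\qquad
X:=\sum_{g\in H}\chi(g)\,(g\cdot e).
\]
For every $h\in H$ we have
\begin{equation}\label{Shift}
h^{-1}\cdot X=\sum_{g\in H}\chi(hg)\,(g\cdot e)=
\begin{cases}
X+\chi(h)E&\text{in the additive case,}\\
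\chi(h)X&\text{in the multiplicative case.}
\end{cases}
\end{equation}
Take $(w,v):=(X,E)$ in the first case and $(w,v):=(0,X)$ in the second. Then
the orbit of $X$ contains $w+tv$ for the $m$ values $t\in\chi(H)$. In both
cases $v(u)=u$, so the invariant $T\mapsto1-\det(\id-T)$, which vanishes at
$0$, has value $1$ at $v$. Hence $v\notin\NGV$, and (a) follows from Lemma
\ref{Line}.

For (b), note that $\dim M=m$. The $m$ forms $h\cdot u$, $h\in H$, are linearly
independent, since $h\cdot u$ is the only one which is nonzero at $hx$. So they
form a basis of $M$. As $E$ commutes with $H$ and fixes $u$, it fixes this
basis. Thus $v=E=\id\in V^G$, and Lemma \ref{Line} applies again.
\end{proof}

\begin{rem}
The ingredients are classical. Lemma \ref{Line} is B\'ezout's theorem for a
line, and a related root count occurs in the example in
\cite[Section 3]{EKfixed}. Bounding degrees by means of a root of unity acting
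as a scalar is a standard device; see for instance the treatment of cyclic
groups in \cite{KK}. The form $u$ comes from Lagrange interpolation, and $X$ is
the resolvent familiar from Kummer and Artin--Schreier theory. An identity
$\id=\sum_g g\cdot e$ is also what appears in Higman's criterion for
projectivity, although we have no need of that criterion.
\end{rem}

\section{The $\delta$-number of groups of $2\times2$ matrices}

Here we use Kolchin's theorem: any group of unipotent matrices in $\GL_n(\kk)$
is conjugate to a group of upper unitriangular matrices
\cite[Corollary 17.5]{Hum}.

\begin{proof}[Proof of Theorem \ref{ThmGL2}]
After a conjugation, $G$ contains
$h_t:=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ for infinitely
many $t\in\kk$, and hence, being closed, for all $t$. For any power $q$ of $p$,
the subgroup $H:=\{h_t\mid t\in\FF_q\}$ is additive of order $q$. In the
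natural module $W=\kk^2$, the translates $(t,1)^T$ of $x:=(0,1)^T$ span
different lines. Proposition \ref{Key}(b) gives $\delta(G)\ge q$.
\end{proof}

\section{The $\sigma$-number of arbitrary groups}

It remains to supply finite subgroups to which Proposition \ref{Key} applies.
The next lemma is well known.

\begin{Lemma}\label{Subgroups}
\leavevmode
\begin{enumerate}
\item[(a)] If $G^0$ is not unipotent, then $G$ has multiplicative subgroups of
arbitrarily large order.
\item[(b)] In characteristic $p>0$, an infinite unipotent algebraic group has
additive subgroups of arbitrarily large order.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) A connected group without a non-trivial torus is unipotent
\cite[Exercise 21.4.1]{Hum}. So $G$ contains a copy of $\kk^*$, and we take
groups of roots of unity.

(b) One may quote that the group contains a copy of $\Ga$, or argue directly as
follows. A minimal infinite closed subgroup $A$ is connected, and by Kolchin's
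theorem it is nilpotent of $p$-power exponent. Its commutator subgroup is
proper, closed and connected \cite[17.2]{Hum}, hence trivial. The image of the
homomorphism $a\mapsto a^p$ is then trivial for the same reasons
\cite[7.4]{Hum}. So $A$ is an infinite $\FF_p$-vector space, and contains a
copy of $(\FF_q,+)$ for every power $q$ of $p$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{ThmP} and \ref{ThmZero}]
Embed $G$ in some $\GL_n(\kk)$, and let it act on
$W:=\kk^{n\times n}\oplus\kk$ by $g(B,c):=(gB,c)$. The translates $(g,1)$ of
$x:=(I_n,1)$ span different lines. Therefore Proposition \ref{Key}(a) gives
\[
\sigma(G)\ge|H|\qquad
\text{for every additive or multiplicative subgroup }H\subseteq G.
\]
If $\sigma(G)$ is finite, then $G^0$ is unipotent by Lemma \ref{Subgroups}(a).
In characteristic $p$, Lemma \ref{Subgroups}(b) shows further that $G^0$ is
finite, and so $G$ is finite.

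Conversely, let $G$ be finite and let $v$ be a nonzero vector of a $G$-module.
As $\kk$ is infinite, some linear form $\ell$ has no zero on the orbit $Gv$.
The invariant $\prod_{g\in G}g\cdot\ell$ is nonzero at $v$, whence
$\sigma(G)\le|G|$.
\end{proof}

\begin{rem}
In characteristic zero there are no non-trivial additive subgroups. This
accounts for the difference between the two theorems, which is genuine, because
then $\sigma(\Ga)=2$ by \cite[Proposition 4.6]{EK}.
\end{rem}

\section{The $\delta$-number of arbitrary groups}\label{SecConj}

Equation \eqref{Shift} holds for any vector $e$ of any $G$-module. To bound
$\delta(G)$ from below, we therefore only need a vector $e$ for which $E$ is a
fixed point outside the nullcone. For this we use Haboush's theorem \cite{Hab}
for $\Gamma=\GL_n(\kk)$: if $v$ is a nonzero fixed point of a $\Gamma$-module,
then some homogeneous $\Gamma$-invariant of positive degree is nonzero at $v$.

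\begin{proof}[Proof of Theorem \ref{ThmConj}]
Suppose that $G^0$ is neither trivial nor a torus. Then the unipotent part of a
Borel subgroup of $G^0$ is closed, connected and non-trivial
\cite[19.3 and 21.4]{Hum}. By Lemma \ref{Subgroups}(b), it suffices to prove
$\delta(G)\ge|H|$ for each additive subgroup $H\subseteq G$.

Embed $G$ in $\Gamma=\GL_n(\kk)$, which acts on its coordinate ring $R$ by
$(g\cdot a)(y)=a(yg)$. We recall the standard argument that the transfer
$\Tr\colon R\to R^H$, $a\mapsto\sum_{h\in H}h\cdot a$, of this free action is
surjective. Its image is an ideal of $R^H$, and $R$ is integral over $R^H$. If
the ideal were proper, it would lie in a maximal ideal of $R$, so all transfers
would vanish at some point $y\in\Gamma$. But there is an $a\in R$ with $a(y)=1$
and $a(yh)=0$ for $h\in H\setminus\{1\}$, and then $\Tr(a)(y)=1$.

So choose $e\in R$ with $\Tr(e)=1$. The $\Gamma$-translates of $e$ span a
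finite dimensional rational $\Gamma$-module $V$ \cite[8.6]{Hum}. Define
$E,X\in V$ by the same sums as in the proof of Proposition \ref{Key}. Then
$E=1$ is a nonzero $\Gamma$-fixed point, so $E\in V^G\setminus\NGV$ by
Haboush's theorem. Equation \eqref{Shift} and Lemma \ref{Line} give
$\delta(G,V)\ge|H|$.

The converse is known, with the exact value of $\delta(G)$, from
\cite[Theorem 1.3]{EK}. Finiteness can be seen directly. Let $G^0$ be a torus
or trivial, and let $v$ be a nonzero fixed point of a $G$-module. The weight
space decomposition provides a $G^0$-invariant linear form $\ell$ with
$\ell(v)=1$. The invariant $\prod_{gG^0\in G/G^0}g\cdot\ell$ has value $1$ at
$v$, so $\delta(G)\le(G:G^0)$.
\end{proof}

\end{document}
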